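\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp variation inequalities on complete graphs]{A short proof of the sharp variation inequality for the maximal operator on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_{K_n}$ be the Hardy--Littlewood maximal operator on the complete graph with $n\ge2$ vertices. We give a direct one-page proof of the sharp inequality
$$\var_p M_{K_n}f\le\Big(1-\frac1n\Big)\var_p f,\qquad 0<p\le\infty .$$
It is due to Gonz\'alez-Riquelme and Madrid when $p\ge\frac{\log4}{\log6}$ or $n=4$, and was extended to all exponents by Gonz\'alez-Riquelme, Kova\v{c} and Madrid. The new argument rests on Jensen's inequality and the fact that $e<3$, and it needs no induction. We also include a short proof of the corresponding inequality on star graphs for $0<p\le1$.
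\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview and background}
Kinnunen's theorem \cite{Ki}, that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, raised the question of how much a maximal function can oscillate in comparison with the original function. On the integers, Bober, Carneiro, Hughes and Pierce \cite{BCHP} showed that the uncentered operator does not increase the total variation. Temur \cite{Te} adapted an argument of Kurka \cite{Ku} to bound the variation in the centered case. On finite graphs, the search for best constants began with Soria and Tradacete \cite{ST} for $l^p$-norms and with Liu and Xue \cite{LX} for the variation.

Let $G=(V,E)$ be a finite connected graph, and let $B(v,r)$ consist of the vertices that can be reached from $v$ along at most $r$ edges. The maximal function and the $p$-variation of $f:V\to\R$ are
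$$
M_Gf(v):=\max_{r\ge0}\frac1{|B(v,r)|}\sum_{u\in B(v,r)}|f(u)|,
\qquad
\var_pf:=\Big(\sum_{\{u,v\}\in E}|f(u)-f(v)|^p\Big)^{1/p}.
$$
Here $0<p<\infty$, while $\var_\infty f$ is the largest value of $|f(u)-f(v)|$ on an edge.

\subsection{Conjectures and results for the $p$-variation}
The constant of interest is
$${\bf C}_{G,p}:=\sup_{\var_pf>0}\frac{\var_pM_Gf}{\var_pf}.$$
Liu and Xue \cite{LX} predicted its value on the complete graph $K_n$.

\smallskip
{\it Conjecture A: The constant ${\bf C}_{K_n,p}$ equals $1-\frac1n$, whatever the exponent $p>0$.}
\smallskip

Gonz\'alez-Riquelme and Madrid \cite[Theorem 1]{GM} proved this for $p\ge\frac{\log4}{\log6}$, and for every $p>0$ when $n=4$. Gonz\'alez-Riquelme, Kova\v{c} and Madrid \cite[Theorem 1]{GKM} settled the remaining cases. The purpose of this paper is to give a simpler proof, which covers both results.

\begin{theorem}[Complete graph]\label{complete}
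Let $n\ge2$ and $0<p\le\infty$. Then
$${\bf C}_{K_n,p}=1-\frac1n,$$
and the indicator $\delta_a$ of any vertex $a$ is an extremizer.
\end{theorem}

The difficulty lies in the range $p<1$. There, both \cite{GM} and \cite{GKM} argue by induction on $n$. They delete the lowest vertex at which $f$ is at least its mean, and must then prove an inequality for the edges through that vertex. The estimates used for this in \cite{GM} impose the threshold $\frac{\log4}{\log6}$, and $n=4$ receives a separate case analysis. In \cite{GKM}, the inequalities of Karamata, Jensen and H\"older reduce the matter to a bound for an auxiliary function. This function is shown to be convex, and its endpoint values are estimated in two calculus lemmas. The recent description of the extremizers by Lu and Zhao \cite[Theorem 4.1]{LZ2} relies on the same deletion inequality.

We do not use that inequality or delete any vertex. Instead we compare everything with the single quantity $A=\sum_v(f(v)-m)_+^p$, where $m$ is the mean of $f\ge0$. On the one hand, $(\var_pM_{K_n}f)^p\le(n-1)A$. On the other hand, if $p<1$ and $f$ exceeds $m$ at exactly $k$ vertices, then summing over all of these vertices at once gives
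$$(\var_pf)^p-(\var_pM_{K_n}f)^p\ge\big((k+1)^p-1\big)A .$$
A lower bound of $pA$ is enough for the theorem, so this settles every case with $k+1>e$. Only the easy case $k=1$ is left.

Several ingredients come from the earlier papers. Our treatment of $k=1$ is that of \cite[Lemma 10]{GM}, repeated in full, and for $p\ge1$ we use a variant of the convexity argument of \cite{GM}. The step that gathers all the mass below the mean at one vertex corresponds to the use of Karamata's inequality in \cite{GM,GKM}. The two elementary estimates in \eqref{numeric} also occur in the lemmas of \cite{GKM}, and the argument for $p=\infty$ is recorded in \cite{LZ2}.

Liu and Xue predicted the same constant for the star graph $S_n$. It was shown in \cite{GM} that this can fail when $p>1$, which leaves the following statement.

\smallskip
{\it Conjecture B: The constant ${\bf C}_{S_n,p}$ equals $1-\frac1n$ whenever $0<p\le1$.}
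\smallskip

This was proved in \cite[Theorem 2]{GM} for $p\ge\frac12$, for $n=4$, and for $n$ large in terms of $p$. Liu, Lian and Wang \cite[Theorem 1.3]{LLW} completed the range, and Lu and Zhao \cite{LZ1} described the extremizers. As a complement to Theorem \ref{complete}, we derive it from one tangent line estimate on each edge.

\begin{theorem}[Star graph]\label{star}
Let $S_n$ be the star graph with $n\ge2$ vertices.
\begin{itemize}
\item[(i)] If $0<p\le1$, then ${\bf C}_{S_n,p}=1-\frac1n$.
\item[(ii)] If $1<p<\infty$ and $p'=\frac p{p-1}$, then ${\bf C}_{S_3,p}=\frac13(1+2^{p'})^{1/p'}$.
\end{itemize}
\end{theorem}

Part (ii) is \cite[Theorem 2 (i)]{GM}, and its proof below is a condensed form of the one given there. Our claim of simplification concerns Theorem \ref{complete}; we make no comparison with the proofs for stars in \cite{LLW,LZ1}.

\section{Proof of the optimal bounds for the $p$-variation}

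In both proofs the vertices are $a_1,\dots,a_n$, the operator $M_G$ is written $M$, and
$$\lambda:=\frac n{n-1},\qquad m:=\frac1n\sum_{i=1}^nf(a_i).$$
Since $Mf=M|f|$ and $\var_p|f|\le\var_pf$, the upper bounds need only be proved for non-negative, non-constant $f$.

\subsection{The $p$-variation on $K_n$: Proof of Theorem \ref{complete}}

\begin{proof}[Proof of Theorem \ref{complete}]
Every ball of $K_n$ is a single vertex or the whole graph, so $Mf=\max\{f,m\}$. In particular $M\delta_a=\frac1n+(1-\frac1n)\delta_a$, and $\delta_a$ gives the ratio $1-\frac1n$. It remains to prove that
\begin{equation}\label{goal}
\lambda\var_pMf\le\var_pf .
\end{equation}
From $nm\ge\max f+(n-1)\min f$ we get
\begin{equation}\label{osc}
\lambda(\max f-m)\le\max f-\min f,
\end{equation}
which is \eqref{goal} for $p=\infty$.

Now let $p<\infty$. Label the vertices so that $f(a_i)>m$ exactly when $i\le k$, where $1\le k\le n-1$. Put $x_i:=f(a_i)-m>0$ for $i\le k$ and $y_j:=m-f(a_j)\ge0$ for $j>k$. As $m$ is the mean, we may write
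$$s:=\sum_{i\le k}x_i=\sum_{j>k}y_j,\qquad A:=\sum_{i\le k}x_i^p .$$
Since $|x_i-x_l|^p\le x_i^p+x_l^p$, we have
\begin{equation}\label{upper}
(\var_pMf)^p=\sum_{i<l\le k}|x_i-x_l|^p+(n-k)A\le(n-1)A .
\end{equation}
Set $\varphi_i(t):=(x_i+t)^p-x_i^p$ for $t\ge0$. This function is increasing and vanishes at $0$. Discarding the edges among $a_{k+1},\dots,a_n$, we obtain
\begin{equation}\label{drop}
(\var_pf)^p-(\var_pMf)^p\ge D:=\sum_{i\le k}\sum_{j>k}\varphi_i(y_j).
\end{equation}
By \eqref{upper} and \eqref{drop}, inequality \eqref{goal} holds as soon as
\begin{equation}\label{enough}
D\ge(n-1)(\lambda^p-1)A .
\end{equation}

\smallskip
{\it Case 1: $p\ge1$.} Append $k-1$ zeros to the $y_j$, to get $n-1$ numbers with sum $s\ge x_i$. Jensen's inequality for the convex function $\varphi_i$ gives
$$\sum_{j>k}\varphi_i(y_j)\ge(n-1)\,\varphi_i\Big(\frac{x_i}{n-1}\Big)=(n-1)(\lambda^p-1)x_i^p .$$
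The sum over $i\le k$ is \eqref{enough}.

\smallskip
{\it Case 2: $p<1$ and $k\ge2$.} Now $\varphi_i$ is concave, so $\varphi_i(y_j)\ge\frac{y_j}s\varphi_i(s)$. Therefore
$$\sum_{j>k}\varphi_i(y_j)\ge(x_i+s)^p-x_i^p\ge(k+1)^{p-1}(x_i^p+A)-x_i^p,$$
where the second step is Jensen's inequality for $t\mapsto t^p$ and the $k+1$ numbers $x_i,x_1,\dots,x_k$. The sum over $i\le k$ is $D\ge((k+1)^p-1)A$. This implies \eqref{enough}, because $k+1\ge3>e$ and Bernoulli's inequality give
\begin{equation}\label{numeric}
(k+1)^p>e^p>1+p\qquad\text{and}\qquad\lambda^p\le1+\frac p{n-1}.
\end{equation}

\smallskip
{\it Case 3: $p<1$ and $k=1$.} Here we prove \eqref{goal} directly. The vertex $a_1$, where $f$ is largest, is joined to a vertex where $f$ is smallest by $n-1$ edge-disjoint paths of length at most two. Since $t\mapsto t^p$ is subadditive, each path contributes at least $(\max f-\min f)^p$ to $(\var_pf)^p$. Hence, by \eqref{osc} and \eqref{upper},
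\[(\var_pf)^p\ge(n-1)\lambda^px_1^p=\lambda^p(\var_pMf)^p.\qedhere\]
\end{proof}

\begin{remark}
The proof also identifies the non-negative extremizers, found in \cite[Theorem 4.1]{LZ2}. For finite $p$ and $k\ge2$, inequality \eqref{enough} is strict, because $s>x_i$ in Case 1 and by \eqref{numeric} in Case 2. So an extremizer either has $k=1$ and gives equality in \eqref{drop} (when $1\le p<\infty$), or gives equality in \eqref{osc} (when $p<1$ or $p=\infty$). Either way its $n-1$ smallest values coincide, that is, $f=b+c\,\delta_a$ with $b\ge0$ and $c>0$.
\end{remark}

\subsection{The $p$-variation on $S_n$: Proof of Theorem \ref{star}}
Let $a_1$ be the center. For $2\le i\le n$ put $d_i:=f(a_i)-f(a_1)$ and $\Delta_i:=|Mf(a_i)-Mf(a_1)|$, and let
$$\mu:=m-f(a_1)=\frac1n\sum_{i=2}^nd_i,\qquad w:=\sum_{d_i<0}|d_i| .$$
Then $Mf(a_1)=f(a_1)+\mu_+$ and $Mf(a_i)=f(a_1)+\max\{d_i,d_i/2,\mu\}$, where $t_+=\max\{t,0\}$. If $d_i\ge0$, then $\mu\ge(d_i-w)/n$, so $\Delta_i=(d_i-\mu_+)_+\le d_i-(d_i-w)_+/n$. If $d_i<0$, then $\Delta_i=\min\{|d_i|/2,(-\mu)_+\}$, and $(-\mu)_+\le w/n$. Multiplying by $\lambda\le2$, we find
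\begin{equation}\label{edges}
\lambda\Delta_i\le d_i+\frac{\min\{d_i,w\}}{n-1}\quad\text{if }d_i\ge0,
\qquad
\lambda\Delta_i\le\min\Big\{|d_i|,\frac w{n-1}\Big\}\quad\text{if }d_i<0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{star} (i)]
The lower bound follows from $M\delta_{a_2}=\frac1n+(1-\frac1n)\delta_{a_2}$. The upper bound is immediate from \eqref{edges} if $w=0$, so we may scale $f$ to have $w=1$. When $d_i\ne0$, concavity gives
$$(\lambda\Delta_i)^p-|d_i|^p\le p\,|d_i|^{p-1}\big(\lambda\Delta_i-|d_i|\big).$$
If $d_i>0$, the right-hand side is at most $\frac p{n-1}$, by \eqref{edges} and $d_i^{p-1}\min\{d_i,1\}\le1$. If $d_i<0$, then $|d_i|^{p-1}\ge1$ and the last factor is non-positive, so the right-hand side is at most $p(\lambda\Delta_i-|d_i|)\le\frac p{n-1}-p|d_i|$. If $d_i=0$, then $\Delta_i=0$. Adding over the $n-1$ leaves,
\[\lambda^p(\var_pMf)^p-(\var_pf)^p\le p-pw=0.\qedhere\]
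\end{proof}

\begin{proof}[Proof of Theorem \ref{star} (ii)]
Let $C:=\frac13(1+2^{p'})^{1/p'}\ge\frac23$. If $d_2,d_3$ are both non-negative or both negative, then \eqref{edges} gives $\Delta_i\le\frac23|d_i|$ for $i=2,3$. Otherwise, say $d_2\ge0>d_3$. Then $f(a_2)=Mf(a_2)\ge Mf(a_1)\ge Mf(a_3)\ge m$, and H\"older's inequality yields
$$\var_pMf\le\Delta_2+\Delta_3\le f(a_2)-m=\frac{2d_2+|d_3|}3\le C\var_pf .$$
For $f(a_1)=1$, $d_2=2^{1/(p-1)}$ and $d_3=-1$ we have $\mu>0$ and $\Delta_3=0$, and equality holds throughout.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHP} J. Bober, E. Carneiro, K. Hughes and L. B. Pierce, \emph{On a discrete version of Tanaka's theorem for maximal functions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1669--1680.

\bibitem{GKM} C. Gonz\'alez-Riquelme, V. Kova\v{c} and J. Madrid, \emph{Sharp variational inequalities for the Hardy--Littlewood maximal operator on finite undirected graphs}, preprint (2026), arXiv:2603.12462.

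\bibitem{GM} C. Gonz\'alez-Riquelme and J. Madrid, \emph{Sharp inequalities for maximal operators on finite graphs}, J. Geom. Anal. \textbf{31} (2021), 9708--9744; arXiv:2005.03146.

\bibitem{Ki} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{Ku} O. Kurka, \emph{On the variation of the Hardy--Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 109--133.

\bibitem{LLW} F. Liu, Y. Lian and Y. Wang, \emph{Sharp $L^p$ and variation inequalities for maximal operators on finite connected graphs}, preprint (2026), arXiv:2611.15377.

\bibitem{LX} F. Liu and Q. Xue, \emph{On the variation of the Hardy--Littlewood maximal functions on finite graphs}, Collect. Math. \textbf{72} (2021), 333--349.

\bibitem{LZ1} S. Lu and F. Zhao, \emph{Variational estimates for the Hardy--Littlewood maximal operator on finite graphs}, preprint (2026), arXiv:2611.24180.

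\bibitem{LZ2} S. Lu and F. Zhao, \emph{Variational estimates for the uncentered Hardy--Littlewood maximal operator on finite graphs}, preprint (2026), arXiv:2612.08898.

\bibitem{ST} J. Soria and P. Tradacete, \emph{Best constants for the Hardy--Littlewood maximal operator on finite graphs}, J. Math. Anal. Appl. \textbf{436} (2016), 661--682.

\bibitem{Te} F. Temur, \emph{On regularity of the discrete Hardy--Littlewood maximal function}, preprint, arXiv:1303.3993.

\end{thebibliography}

\end{document}
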